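\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}{\langle b\rangle}
\DeclareMathOperator{\emb}{Emb}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Impulsive Lorenz semiflows: uniqueness and exponential mixing]{Impulsive Lorenz semiflows: Uniqueness of the physical measure and exponential mixing}
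\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves and Bahsoun proved that a small impulsive perturbation of a Lorenz flow has finitely many physical measures, and asked whether there is only one. We show that there is only one. If the one-dimensional map of the unperturbed flow is topologically mixing, we also show that this measure mixes exponentially fast, for every small impulse. Neither strong dissipativity nor smoothness of the strong stable foliation is assumed. The second result therefore extends what is known even for Lorenz flows without impulses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The equations
\begin{equation}\label{eq.lorenz}
\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3
\end{equation}
of Lorenz \cite{L63} gave rise to the geometric models of \cite{ABS77,GW79}, and Tucker \cite{T99} showed that their attractor is of the type described by these models. Such an attractor carries a single physical measure \cite{APPV09}. For \eqref{eq.lorenz} this measure is mixing \cite{LMP05}, and the rate of mixing is exponential \cite{AM16,AM17}.

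Alves and Bahsoun \cite{AB25} considered what happens when a trajectory receives a small kick each time it reaches a cross-section. They proved that the resulting discontinuous semiflow has finitely many physical measures, whose basins cover almost all of the trapping region. They also proved that these measures and their entropies approach those of the Lorenz flow as the kick tends to zero. They left uniqueness as an open problem, the obstacle being that the perturbed return map was not known to have a one-dimensional quotient.

We construct this quotient, deduce uniqueness, and then prove exponential mixing. The last step is the hard one. Once the return time has been made constant on stable leaves it is in general not piecewise $C^1$, whereas the versions of Dolgopyat's method \cite{D98} used for Lorenz flows need to differentiate it. Our main observation is that the return map, being injective with gaps in its image, always contracts area \emph{on average}. This makes the reduced return time differentiable in measure, with a polynomial error. We show that this weak regularity is enough.

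We first fix terminology. The main results, Theorems~\ref{th.unique} and~\ref{th.mixing}, are stated in Subsection~\ref{se.lorenz}.

\subsection{Physical measures and exponential mixing}

Let $Y=(Y_t)_{t\ge0}$ be a measurable semiflow on a compact region $M\subset\R^3$. We write $m$ for Lebesgue measure in any dimension. The \emph{basin} of a Borel probability $\nu$ consists of the points $p$ such that
$$\frac1t\int_0^t\phi(Y_{t'}(p))\,dt'\longrightarrow\int\phi\,d\nu\qquad(t\to\infty)$$
for all continuous $\phi$. The measure $\nu$ is \emph{physical} if its basin has positive volume. An invariant probability $\nu$ is \emph{exponentially mixing} if for each $\eta\in(0,1]$ there are $C,c>0$ such that
$$\Big|\int\phi\cdot\psi\circ Y_t\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\Big|\le Ce^{-ct}\|\phi\|_{C^\eta}\|\psi\|_{C^\eta}$$
for all $\phi,\psi\in C^\eta(M)$ and $t\ge0$.

For Lorenz flows without impulses, and for the wider class of singular hyperbolic flows, the closest earlier results are these:
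\begin{itemize}
\item exponential mixing when the strong stable foliation of the flow is $C^2$ \cite{AV12} or $C^{1+\eps}$ \cite{AM16,AT20}, the latter being guaranteed by strong dissipativity \cite{AM17};
\item without smoothness of that foliation, mixing under a locally eventually onto condition, and superpolynomial mixing for an open and dense set of flows \cite{AM19}.
\end{itemize}
In \cite{AM19}, exponential mixing without a smooth foliation is described as out of reach of the techniques then available. The preprint \cite{A21}, which we do not use, announces exponential mixing for a $C^2$ open and $C^1$ dense set of singular hyperbolic flows. Tsujii and Zhang \cite{TZ23} overcame the lack of smooth foliations for $C^\infty$ Anosov flows in dimension three, by a different method. We know of no earlier result on mixing for the semiflows of \cite{AB25}.

\subsection{Impulsive semiflows}

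Let $X$ be a flow with trapping region $M$, let $\Sigma\subset M$ be a cross-section, and let $\varphi:\Sigma\to M\setminus\Sigma$. The \emph{impulsive semiflow} $Y$ of $(M,X,\Sigma,\varphi)$ follows $X$ up to the first positive time at which the trajectory arrives at a point $z\in\Sigma$. At that time its position is $\varphi(z)$, and it starts again from there. In our setting the time between consecutive impulses is bounded below, so $Y_t$ is defined for all $t\ge0$. See \cite[Section~1.2]{AB25} for the general construction.

\subsection{Lorenz flows}\label{se.lorenz}

By a \emph{Lorenz flow} we mean the flow $X$ of a $C^2$ vector field with a compact trapping region $M\subset\R^3$ and a cross-section $\Sigma$, identified with $[-1,1]^2$ by $C^2$ coordinates $(x,y)$, with the following properties. Almost every trajectory in $M$ meets $\Sigma$. Points of $\Gamma=\{x=0\}$ tend to an equilibrium without returning. On $\Sigma\setminus\Gamma$, the first return map $F$ and the return time $R$ satisfy conditions (L1)--(L4) of Subsection~\ref{se.maps}.

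This is the geometric model used in \cite{AB25}, with its usual nondegeneracy assumptions written out; see Remark~\ref{re.model}. As in \cite{AB25}, the system \eqref{eq.lorenz} enters only through its identification with a geometric model, which we do not revisit.

Fix $0<t_0<\inf R$ and let $B^+(\Sigma)=\{X_t(z):z\in\Sigma,\ 0<t\le t_0\}$. We call $\varphi$ \emph{admissible} if it is $C^2$ and $\varphi(\Sigma)\subset B^+(\Sigma)$. Let $\emb^1(\Sigma,M)$ be the space of $C^1$ embeddings, and $\inc_\Sigma$ the inclusion. The first theorem solves the problem posed in \cite{AB25}.

\begin{maintheorem}\label{th.unique}
For every Lorenz flow $X$ there is a neighbourhood $\mathcal N$ of $\inc_\Sigma$ in $\emb^1(\Sigma,M)$ such that, for every admissible $\varphi\in\mathcal N$, the semiflow of $(M,X,\Sigma,\varphi)$ has exactly one physical measure $\nu_\varphi$. Its basin has full Lebesgue measure in $M$.
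\end{maintheorem}

Collapsing the stable leaves of $F$ gives the \emph{quotient map} $T$ of $X$. This is an expanding interval map with two increasing branches and a discontinuity at $0$. We call such a map \emph{exceptional} if there are an open interval $U\ni0$ and integers $n_\pm\ge1$ such that the two components $U^\pm$ of $U\setminus\{0\}$ satisfy
\begin{equation}\label{eq.exc}
T^j(U^\pm)\cap U=\emptyset\quad(0<j<n_\pm),\qquad T^{n_\pm}(U^\pm)=U.
\end{equation}
This is a very degenerate situation: it forces both $T(0^+)$ and $T(0^-)$ to be preperiodic. By Lemma~\ref{le.leo}, it does not occur if $T$ is topologically mixing on $[T(0^+),T(0^-)]$. Nor does it occur if $T$ is \emph{locally eventually onto}, meaning that every open interval has an iterate containing $(0,T(0^-))$. The latter is the standard hypothesis in work on mixing for Lorenz flows \cite{LMP05,AMV15,AM16}, and it holds for the models with $T'>\sqrt2$ of \cite{GW79,W79}.

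\begin{maintheorem}\label{th.mixing}
Let $X$ be a Lorenz flow whose quotient map is not exceptional. Then $\mathcal N$ can be chosen so that $\nu_\varphi$ is exponentially mixing for every admissible $\varphi\in\mathcal N$. The physical measure of $X$ itself is also exponentially mixing.
\end{maintheorem}

The neighbourhood $\mathcal N$ involves no bound on the second derivatives of $\varphi$. The constants in the rate of mixing are allowed to depend on $\varphi$. The eigenvalues at the equilibrium need only satisfy $\lambda_{ss}<\lambda_s<0<-\lambda_s<\lambda_u$. In particular we assume neither negative divergence nor $\lambda_u+\lambda_{ss}<\lambda_s$, the two parts of strong dissipativity.

\section{Piecewise hyperbolic maps}\label{se.phm}

This section treats return maps without reference to a flow. Throughout the paper, $C$ and $c$ are positive constants, large and small respectively, which may change from line to line. They depend on the system under consideration unless we say otherwise.

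\subsection{Lorenz maps}\label{se.maps}

Put $D=\Sigma\setminus\Gamma$. Let $f=(G,H):D\to\Sigma$ be an injective $C^2$ local diffeomorphism and let $r:D\to\R$ be $C^2$. For $p\in D$ and $\xi\in\R$ set
$$E(p,\xi)=G_x-\xi H_x,\qquad \Xi(p,\xi)=\frac{\xi H_y-G_y}{E},\qquad K(p,\xi)=\frac{\det Df}{E}.$$
Direct computation gives
\begin{equation}\label{eq.frame}
Df\,(1,0)=E\,(1,0)+H_x\,(\xi,1),\qquad Df\,(\Xi,1)=K\,(\xi,1),\qquad\partial_\xi\Xi=K/E.
\end{equation}
The first two conditions describe the singularity and the hyperbolicity.

\begin{enumerate}
\item[(L1)] There are $0<\alpha<\beta<1$ such that, with $J=\log|\det Df|$,
$$|f_x|+|xf_{xx}|\le C|x|^{\alpha-1},\quad|f_y|+|f_{yy}|+|xf_{xy}|\le C|x|^\beta,\quad|xJ_x|+|J_y|\le C.$$
\item[(L2)] There are $\kappa,c_0>0$ and $\lambda>1$ such that, for $p\in D$ and $|\xi|\le\kappa$,
$$E\ge\max\{\lambda,c_0|x|^{\alpha-1}\},\qquad|K|\le1/\lambda,\qquad|\Xi|\le\kappa/\lambda.$$
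\end{enumerate}

Write $\gamma=\beta-\alpha$. The construction in the next lemma is classical \cite{ABS82,SS94,SV15}. We give the proof because we need to know that the size of the second derivatives plays no role.

\begin{lemma}\label{le.field}
Assume (L1) and (L2). There is a unique continuous $\xi^s:\Sigma\to[-\kappa,\kappa]$ with $\xi^s(p)=\Xi(p,\xi^s(fp))$ on $D$. It is $C^1$, with $|\xi^s|\le C|x|^{1+\gamma}$ and $|D\xi^s|\le C|x|^\gamma$.
\end{lemma}

\begin{proof}
By (L1) and (L2), uniformly in $|\xi|\le\kappa$,
$$\Xi=O(|x|^{1+\gamma}),\qquad D_p\Xi=O(|x|^\gamma),\qquad K=O(|x|^\beta),\qquad H_x/E=O(1).$$
Define $\mathcal G_f\xi(p)=\Xi(p,\xi(fp))$ on $D$ and $\mathcal G_f\xi=0$ on $\Gamma$. By \eqref{eq.frame}, $\mathcal G_f$ is a $\lambda^{-2}$-contraction of $C(\Sigma,[-\kappa,\kappa])$. Its fixed point $\xi^s$ is the uniform limit of the $C^1$ functions $\xi_n=\mathcal G_f^n0$.

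For a constant $N>0$ put $\omega_n=\big(D\xi_n(1,0),\,N D\xi_n(\xi_n,1)\big)$. The chain rule and \eqref{eq.frame} give $\omega_{n+1}=\mathbf b+\mathbf M\,\omega_n\circ f$, where
$$\mathbf b=\begin{pmatrix}\Xi_x\\ N(\Xi\,\Xi_x+\Xi_y)\end{pmatrix},\qquad\mathbf M=K\begin{pmatrix}1&H_x/(NE)\\0&K/E\end{pmatrix}$$
are evaluated at $(p,\xi_n(fp))$. Both are $O(|x|^\gamma)$, so they extend continuously by zero to $\Sigma\times[-\kappa,\kappa]$. The coefficients of the recursion therefore converge uniformly. For large $N$ we have $\|\mathbf M\|\le\lambda^{-1/2}$ in the maximum norm. Hence $(\omega_n)$ is bounded, and $\limsup_{n,k\to\infty}\|\omega_n-\omega_k\|_\infty$ is at most $\lambda^{-1/2}$ times itself. Thus $\omega_n$ converges uniformly, to a limit which is $O(|x|^\gamma)$.
\end{proof}

The integral curves of $(\xi^s,1)$ are the \emph{stable leaves}. The line $\Gamma$ is one of them, and by \eqref{eq.frame} every other leaf is mapped into a leaf. We can now state the other two conditions.

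\begin{enumerate}
\item[(L3)] There are $x_-<0<x_+$ such that the leaves through $(x_\pm,0)$ join the horizontal sides of $\Sigma$ without meeting the vertical ones, and $\overline{f(D)}$ lies in the interior of the region between these leaves.
\item[(L4)] We have $\inf r>0$, $r\to\infty$ as $x\to0$, and
$$|xr_x|+|x^2r_{xx}|+|r_y|+|r_{yy}|\le C,\qquad|r_{xy}|\le C|x|^{\gamma-1}.$$
\end{enumerate}

\begin{remark}\label{re.model}
In the geometric model, on each side of $\Gamma$ and close to it,
$$F=\Theta_\pm(|x|^\alpha,y|x|^{\beta_0}),\qquad R=-\lambda_u^{-1}\log|x|+R_\pm(x,y,|x|^\alpha,y|x|^{\beta_0}).$$
Here $\alpha=-\lambda_s/\lambda_u$, $\beta_0=-\lambda_{ss}/\lambda_u>\alpha$, the $\Theta_\pm$ are $C^2$ local diffeomorphisms and the $R_\pm$ are $C^2$. Moreover $G_x\ge c|x|^{\alpha-1}$ on $D$. Differentiation gives (L1) and (L4) for any $\beta$ slightly larger than $\alpha$. Condition (L3) says that $F$ has a trapping strip made of stable leaves; the section is taken wide enough to contain the two cusps in its interior.

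Condition (L2) follows from the inequalities of Afraimovich, Bykov and Shilnikov \cite{ABS77}. These provide positive upper bounds $a,b,d,e$ for $|H_y|$, $1/G_x$, $|H_x|/G_x$, $|G_y|$, with $a,b<1$ and $de<(1-a)(1-b)$. The polynomial $t^2-(1+ab)t+b(a+de)$ is then negative at $b$ and at $a+de$. Choose $\kappa$ so that $t=1-d\kappa$ is slightly larger than the greater of these two numbers. Then $E\ge tG_x\ge t/b>1$, $|K|\le(a+de)/t<1$ and $|\Xi|\le b(a\kappa+e)/t<\kappa$.
\end{remark}

\subsection{Skew product structure}

Let $I=[x_-,x_+]$ and $Q=I\times[-1,1]$. Let $\zeta$ solve $\zeta_y=\xi^s(\zeta,y)$ with $\zeta(x,0)=x$. Then $\Pi(x,y)=(\zeta(x,y),y)$ is a $C^1$ diffeomorphism from $Q$ onto the region in (L3). In these coordinates the pair $(f,r)$ will be shown to have the following properties, for some $\theta_0\in(0,1)$.

\begin{enumerate}
\item[(H1)] $f(x,y)=(Tx,h(x,y))$ is injective and $C^1$ on $Q\setminus\Gamma$, and the closure of its image lies in the interior of $Q$.
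\item[(H2)] $c|x|^{\alpha-1}\le T'\le C|x|^{\alpha-1}$, $(T^n)'\ge c\lambda^n$ for all $n$, and $1/T'$ is $\theta_0$-H\"older on $I$.
\item[(H3)] $0<|h_y|\le1/\lambda$, $|h_x|\le CT'$ and $|\partial_y\log|h_y||\le C$.
\item[(H4)] $r$ is $C^1$, $\inf r>0$ and $r\to\infty$ as $x\to0$. For $\chi\in\{h,r\}$ we have $|x\chi_x|+|\chi_y|\le C$. The derivative $D\chi$ is Lipschitz in $y$ with constant $C|x|^{\gamma-1}$, and it is $\theta_0$-H\"older with constant $C\delta^{-2}$ on each of $\{x\ge\delta\}$ and $\{x\le-\delta\}$.
\end{enumerate}

The first derivative bounds in (H2) and (H3) give, on summing a geometric series,
\begin{equation}\label{eq.cone}
\|Df^n\|\le C(T^n)'.
\end{equation}
For return maps of smooth flows, $C^{1+\eps}$ regularity of the quotient was proved in \cite{AM19}.

\begin{theorem}\label{th.LH}
If $(f,r)$ satisfies (L1)--(L4), then $(\Pi^{-1}\circ f\circ\Pi,\,r\circ\Pi)$ satisfies (H1)--(H4).
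\end{theorem}

\begin{proof}
Put $\hat f=\Pi^{-1}\circ f\circ\Pi$. Property (H1) follows from (L3) and the invariance of the leaves. We have $\zeta(0,y)=0$ and
\begin{equation}\label{eq.zeta}
\partial_y\log\zeta_x=\xi^s_x\circ\Pi=O(|x|^\gamma).
\end{equation}
In particular $\zeta_x$ and $\zeta/x$ are bounded above and away from zero. Regard $E$ and $K$ as functions of $p\in Q\setminus\Gamma$, by evaluating them at $(\Pi p,\xi^s(f\Pi p))$. Differentiating $f\circ\Pi=\Pi\circ\hat f$ gives
\begin{equation}\label{eq.cocycle}
h_y=K,\qquad h_x=\zeta_x\cdot H_x\circ\Pi,\qquad T'\cdot\zeta_x\circ\hat f=E\,\zeta_x.
\end{equation}
The new $\partial_y$ is the old $\xi^s\partial_x+\partial_y$. Hence (L1) and Lemma~\ref{le.field} give $|x\partial_x\log E|+|\partial_y\log E|\le C$ and $|\partial_y(J\circ\Pi)|\le C$. This proves (H3), the inequalities in (H2), and \eqref{eq.cone}.

We claim that $\zeta_x$ is H\"older. By \eqref{eq.zeta} we may fix $y$. Iterating \eqref{eq.cocycle} and using $\zeta_x(x,0)=1$, we get
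\begin{equation}\label{eq.hol}
\log\zeta_x(x,y)=\Delta_n(x)-\sum_{j<n}\log\frac{E(\hat f^j(x,y))}{E(\hat f^j(x,0))},\qquad\Delta_n(x)=\log\frac{\zeta_x(\hat f^n(x,y))}{\zeta_x(\hat f^n(x,0))}.
\end{equation}
Let $W\subset I$ be an interval of small length $\delta$. Let $n\ge0$ be the first time at which $T^nW$ is longer than $\delta^{1/2}$ or meets $[-\delta^{1/4},\delta^{1/4}]$. Then $n\le C\log(1/\delta)$. For $j<n$, by \eqref{eq.cone}, $\log E\circ\hat f^j$ varies by at most $C\delta^{1/4}$ on any horizontal segment over $W$. So the sum in \eqref{eq.hol} varies by at most $Cn\delta^{1/4}$ on $W$, and $(T^n)'$ has bounded distortion on $W$.

If $|T^nW|\le\delta^{1/2}$, then $|T^nx|\le2\delta^{1/4}$ on $W$, and $|\Delta_n|\le C\delta^{\gamma/4}$ by \eqref{eq.zeta}. Otherwise $(T^n)'\ge c\delta^{-1/2}$ on $W$. Since $|K|\le\min\{1/\lambda,C|x|^\beta\}$ and $E\le C|x|^{\alpha-1}$, there is $\eps>0$ with $|K|\le E^{-\eps}$. Thus $\hat f^n$ contracts vertical segments by a factor at most $C((T^n)')^{-\eps}$, and $|\Delta_n|\le C\delta^{\eps/2}$ on $W$. The claim follows.

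Now $1/T'(x)=\zeta_x(\hat f(x,0))/E(x,0)$. On each side of $0$, the map $\hat f(\cdot,0)$ is $\alpha$-H\"older and $1/E(\cdot,0)$ is $(1-\alpha)$-H\"older, and the latter tends to zero at $0$. This completes (H2).

Finally, both $\tilde\chi=H$ and $\tilde\chi=r$ satisfy the derivative bounds of (L4). For $\chi=\tilde\chi\circ\Pi$ we have $\chi_x=\zeta_x\cdot\tilde\chi_x\circ\Pi$ and $\chi_y=(\xi^s\tilde\chi_x+\tilde\chi_y)\circ\Pi$. Their $y$-derivatives are $O(|x|^{\gamma-1})$, by Lemma~\ref{le.field} and \eqref{eq.zeta}. The rest of (H4) follows because $D\Pi$ is H\"older and $|D^2\tilde\chi|\le Cx^{-2}$.
\end{proof}

\subsection{The quotient map}

Let $T$ be as in (H1) and (H2). An \emph{$n$-cylinder} is a maximal open interval on which none of $x,Tx,\dots,T^{n-1}x$ vanishes. There are at most $2^n$ of them, so
\begin{equation}\label{eq.growth}
\int_I(T^n)'\,dm\le2^n|I|.
\end{equation}
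The transfer operator is $\cL w(x)=\sum_{Tz=x}w(z)/T'(z)$. Functions on $I$ are extended by zero to $\R$, and $\osc(w,\eps,x)$ is the essential oscillation of $w$ on $(x-\eps,x+\eps)$. Fix $\theta=\min\{\theta_0,1/4\}$, and let $\cB$ be the space of $w\in L^\infty(I)$ for which
$$\|w\|=\|w\|_\infty+\sup_{0<\eps\le1}\eps^{-\theta}\int_\R\osc(w,\eps,x)\,dx<\infty.$$
This is Keller's space $BV_{1,\theta}$ with an equivalent norm. It is dense in $L^1$, it is closed under maxima of real functions, and $\|vw\|\le\|v\|\,\|w\|$. The indicator of a union of $k$ intervals has norm at most $5k$.

Keller's results apply to any piecewise monotone map with finitely many branches and a uniformly expanding iterate, for which $1/|T'|$ has bounded $1/\theta$-variation. By (H2) they give the following.

\begin{theorem}[Keller \cite{K85}]\label{th.keller}
The space $\cB$ is a Banach space whose unit ball is compact in $L^1$, and
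\begin{equation}\label{eq.LY}
\|\cL^nw\|\le Ce^{-cn}\|w\|+C\|w\|_1\qquad(n\ge0).
\end{equation}
On $\cB$, the operator $\cL$ has finitely many eigenvalues of modulus one, including $1$. They are semisimple and of finite multiplicity, and the rest of the spectrum lies in a disc of radius less than one.
\end{theorem}

In particular $C_0=\sup_{n\ge0}\|\cL^n1\|_\infty$ is finite, and $m(T^{-n}B)\le C_0m(B)$ for all $n$ and all measurable $B$. The next lemma uses the observation of Li and Yorke \cite{LY78} that every invariant density must be positive around a discontinuity.

\begin{lemma}\label{le.acip}
There is a probability density $\rho\in\cB$ whose multiples are the only fixed points of $\cL$ in $L^1$. The measure $\bar\mu=\rho\,m$ is ergodic, and
\begin{equation}\label{eq.dom}
m(T^{-n}B)\le C\bar\mu(B)+Ce^{-cn}\quad\text{for all measurable }B\subset I.
\end{equation}
Let $\cU$ be the open set of points having a neighbourhood on which $\rho$ is essentially bounded away from zero. Then $0\in\cU$ and $T(\cU\setminus\{0\})\subset\cU$.
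\end{lemma}

\begin{proof}
If $w\in\cB$ is an eigenfunction with an eigenvalue of modulus one, then $|w|\le\cL|w|$. Both sides have the same integral, so $\cL|w|=|w|$. In particular there is a fixed density $\rho\in\cB$. For any such $\rho$ we have $\int\osc(\rho,\eps,x)\,dx<\int\rho\,dm$ for small $\eps$, so $\cU\ne\emptyset$. The inequality $\rho\circ T\ge\rho/T'$ gives $T(\cU\setminus\{0\})\subset\cU$. By expansion, every open interval has an iterate containing $0$. Hence $0\in\cU$.

If $w\in\cB$ is a real fixed point with zero integral, its positive and negative parts are fixed and have equal integrals. They cannot both be positive near $0$, so $w=0$. Thus the eigenvalue $1$ is simple. The Ces\`aro averages of $\cL^nw$ therefore tend to $\rho\int w\,dm$ for $w\in\cB$, and by density for $w\in L^1$. This gives uniqueness in $L^1$ and ergodicity. Finally, the modulus of every peripheral eigenfunction is a multiple of $\rho$. So $\cL^n1\le C\rho+Ce^{-cn}$, which gives \eqref{eq.dom}.
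\end{proof}

\begin{lemma}\label{le.hit}
If $T$ is not exceptional, the orbit of $T(0^+)$ or that of $T(0^-)$ meets $\cU$.
\end{lemma}

\begin{proof}
Suppose that both orbits avoid $\cU$; in particular they avoid $0$. Let $U=(v_-,v_+)$ be the component of $\cU$ containing $0$. By expansion there are first times $n_\pm\ge1$ at which $T^{n_\pm}U^\pm$ meets $U$. These images are intervals in $\cU$, so they lie in $U$. Their endpoints $T^{n_+}(0^+)$ and $T^{n_-}(0^-)$ are not in $\cU$, so they equal $v_-$ and $v_+$ respectively. The other endpoints $T^{n_\pm}v_\pm$ then lie on the same two orbits, so they equal $v_\pm$. This is \eqref{eq.exc}.
\end{proof}

\begin{lemma}\label{le.leo}
If $T$ is topologically mixing on $[T(0^+),T(0^-)]$, or locally eventually onto, then $T$ is not exceptional.
\end{lemma}

\begin{proof}
No interval on one side of $0$ is mapped into itself. With (H1), this shows that $T$ has no fixed point, that $T(0^+)<0<T(0^-)$, and that $[T(0^+),T(0^-)]$ is invariant.

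Suppose that \eqref{eq.exc} holds with $U=(v_-,v_+)$. The points $v_\pm$ lie in this invariant interval, their orbits avoid $U$, and they are periodic with least periods $n_\pm\ge2$. Since $TU^-$ misses $U$, we have $v_+<T(0^-)$. The intervals $T^jU^\pm$, $0\le j<n_\pm$, cover all iterates of $U^+$ except for the point $0$. Under either hypothesis their union is dense in $(0,T(0^-))$, so one of them contains an interval $(v_+,v_+ +\eps)$. Some iterate maps this interval homeomorphically into $U$. The left endpoint of the image is on the orbit of $v_+$, so it is $v_-$. Hence $n_+=n_-$. It follows that $T^jU^+$ is contained in $U$ when $n_+$ divides $j$, and is disjoint from $U$ otherwise. This contradicts both hypotheses.
\end{proof}

\section{Impulsive Lorenz semiflows}

Let $X$ be a Lorenz flow and let $\varphi$ be admissible. We also allow $\varphi=\inc_\Sigma$, with $Y=X$.

\subsection{Poincar\'e return map}

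The map $(z,t)\mapsto X_t(z)$ is a $C^2$ embedding of $\Sigma\times[0,t_0]$. We can therefore write $\varphi(z)=X_{\sigma(z)}(g(z))$, where $g:\Sigma\to\Sigma$ and $\sigma:\Sigma\to[0,t_0]$ are $C^2$. When $\varphi$ is $C^1$ close to $\inc_\Sigma$, the map $g$ is an embedding $C^1$ close to the identity. Since $\overline{F(D)}$ lies in the interior of $\Sigma$, multiplying $\sigma\circ g^{-1}$ by a cutoff gives a $C^2$ function $\tilde\sigma:\Sigma\to[0,t_0]$ with $\tilde\sigma\circ g=\sigma$ on $F(D)$. Following \cite[Section~3.1]{AB25}, put
$$f=g\circ F,\qquad r=R-\tilde\sigma.$$
For $p\in D$, the $Y$-trajectory of $X_{\tilde\sigma(p)}(p)$ follows $X$ for time $r(p)$. It then jumps from $F(p)$ to $X_{\tilde\sigma(fp)}(fp)$.

\begin{lemma}\label{le.pert}
If $\eps=\|g-\mathrm{id}\|_{C^1}$ is small enough, then $(f,r)$ satisfies (L1)--(L4). The constants in (L2) and the points $x_\pm$ can be taken independent of $\varphi$. As $\eps\to0$, the chart $\Pi$ and the quotient map of $f$ converge uniformly to those of $F$.
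\end{lemma}

\begin{proof}
Conditions (L1) and (L4) follow from the chain rule and $t_0<\inf R$, with constants depending on the $C^2$ norms of $g$ and $\tilde\sigma$. In the rest of the proof, constants depend only on $F$. We have
$$|f_x-F_x|\le C\eps|x|^{\alpha-1},\qquad|f_y-F_y|\le C\eps,\qquad\det Df=(1+O(\eps))\det DF.$$
So $E$ and $K$ are multiplied by $1+O(\eps)$, and $\Xi$ changes by $O(\eps)$. Hence (L2) holds with $\kappa$, $c_0/2$ and $\lambda^{1/2}$.

Since $\xi^s_F$ is Lipschitz, $\|\mathcal G_f\xi^s_F-\xi^s_F\|_\infty=O(\eps)$. By contraction, $\|\xi^s_f-\xi^s_F\|_\infty=O(\eps)$. Gronwall's inequality, used with the Lipschitz constant of $\xi^s_F$, shows that the leaves of $f$ and $F$ through $(x,0)$, $x\in I$, stay $O(\eps)$ apart. This gives (L3) and $\|\Pi_f-\Pi_F\|_\infty=O(\eps)$. As $\Pi_F^{-1}$ is Lipschitz and $|f-F|\le\eps$, the quotient maps also differ by $O(\eps)$.
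\end{proof}

The constants in (H2) depend on the second derivatives of $\varphi$, so the next proof avoids them.

\begin{lemma}\label{le.open}
If the quotient map $T$ of $F$ is not exceptional, then neither is that of $f$, for small enough $\|g-\mathrm{id}\|_{C^1}$.
\end{lemma}

\begin{proof}
Suppose that $g_k\to\mathrm{id}$ in $C^1$ and that the quotient $T_k$ of $f_k=g_k\circ F$ satisfies \eqref{eq.exc} with $U_k$ and $n_{k,\pm}$. Constants below do not depend on $k$. For an open interval $W\subset I$, let $w_k(W)$ be the greatest length of a horizontal segment joining the leaves of $f_k$ through the endpoints of $W\times\{0\}$. This quantity is subadditive, and $|W|\le w_k(W)\le C|W|+o(1)$ by Lemma~\ref{le.pert}.

Let $0\notin W$, and let $(\Delta x,\Delta y)$ join the ends of the image of a longest segment. Leaves are $\kappa$-Lipschitz graphs over the $y$-axis, so $w_k(T_kW)\ge\Delta x-\kappa|\Delta y|$. The right side is the integral along the segment of $E(\cdot,\kappa)$ or of $E(\cdot,-\kappa)$. By (L2), $w_k(T_kW)\ge\lambda^{1/2}w_k(W)$. If $0$ is an endpoint of $W$, we also get $w_k(T_kW)\ge c\,w_k(W)^\alpha$. Therefore
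$$w_k(U_k)\ge c\max_\pm w_k(U_k^\pm)^\alpha\ge c\,(w_k(U_k)/2)^\alpha,\qquad\lambda^{n_{k,\pm}/2}|U_k^\pm|\le2.$$

The first inequality bounds $|U_k|$ below for large $k$. Pass to a subsequence along which $U_k$ converges to an interval $U$, and suppose for instance that its right half $U^+$ is nonempty. By the second inequality we may take $n_{k,+}=n_+$ constant. The branches of $T_k$ converge uniformly, so by induction on $j\le n_+$ the intervals $T_k^jU_k^+$ converge to $T^jU^+$. Thus $T^jU^+$ misses $U$ for $0<j<n_+$, and $T^{n_+}$ maps $U^+$ homeomorphically onto $U$. By expansion $U\ne U^+$. So $U^-$ is nonempty too, and the same argument applies to it. Hence $T$ is exceptional, a contradiction.
\end{proof}

From now on we work in the coordinates of Theorem~\ref{th.LH}, and keep the names $f$, $r$ and $T$ for the resulting objects. We discard the countably many $x$ whose orbit hits $0$, together with the fibres $V_x=\{x\}\times[-1,1]$ over them. Write $r_n=\sum_{j<n}r\circ f^j$ and
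$$\pi(p,t)=X_{\tilde\sigma(\Pi p)+t}(\Pi p),\qquad p\in Q,\quad0\le t<r(p).$$
Then
\begin{equation}\label{eq.susp}
Y_t(\pi(p,t'))=\pi\big(f^np,\,t+t'-r_n(p)\big)\quad\text{if }r_n(p)\le t+t'<r_{n+1}(p).
\end{equation}

\subsection{The physical measure}

A point of the natural extension of $(T,\bar\mu)$ is a backward orbit $(x_{-n})_{n\ge0}$. Let $\mu$ be the image of the measure of the natural extension under $(x_{-n})\mapsto\lim_nf^n(x_{-n},0)$. Then $\mu$ is $f$-invariant, ergodic, and projects to $\bar\mu$. Since $f$ is injective, it is invertible $\mu$-almost everywhere. By (H4), $r\le C\log(2/|x|)$, and since $\rho$ is bounded, $r\in L^2(\mu)$. Put $\bar R=\int r\,d\mu$ and define $\nu=\nu_\varphi$ by
$$\int\phi\,d\nu=\frac1{\bar R}\int\hat\phi\,d\mu,\qquad\hat\phi(p)=\int_0^{r(p)}\phi(\pi(p,t))\,dt.$$
By \eqref{eq.susp}, $\nu$ is the image of the invariant probability of a suspension, so it is $Y$-invariant. The next proposition, a standard lifting argument as in \cite{APPV09,AB25}, completes the proof of Theorem~\ref{th.unique}, since distinct measures have disjoint basins.

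\begin{proposition}
The basin of $\nu$ has full Lebesgue measure in $M$.
\end{proposition}

\begin{proof}
Fix a countable dense set of continuous functions $\phi$, including $\phi=1$. For $\mu$-almost every $p$, the Birkhoff averages of all the $\hat\phi$, and of all the functions $r1_{\{|x|<1/k\}}$, converge to their integrals. Let $p'$ be in the fibre of such a $p$. Then $|f^np-f^np'|\to0$ and $r(f^np')\le Cr(f^np)$. Moreover $|\hat\phi|\le\|\phi\|_\infty r$, and $\hat\phi$ is uniformly continuous on $\{|x|\ge1/k\}$. Letting $k\to\infty$, we see that the averages of $\hat\phi$ at $p'$ also converge to $\int\hat\phi\,d\mu$.

Let $B$ be the set of $x$ for which this convergence fails somewhere on $V_x$. Then $\bar\mu(B)=0$ and $B\subset T^{-n}B$, so $m(B)=0$ by \eqref{eq.dom}. If $p\in V_x$ with $x\notin B$, then $r_n(p)/n\to\bar R$, and the time average of $\phi$ from $\pi(p,0)$ up to time $r_n(p)$ tends to $\int\phi\,d\nu$. As $r_{n+1}(p)/r_n(p)\to1$, the point $\pi(p,0)$ is in the basin.

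Almost every trajectory in $M$ arrives at a first point $z\in\Sigma$. Unless $g(z)\in\Gamma$, its position after the second impulse is $\pi(p,0)$ with $p=\Pi^{-1}gFg(z)$. The map $z\mapsto p$ is a local diffeomorphism, so only a null set of $z$ leads outside the basin. The $X$-orbits through a null subset of $\Sigma$ fill a set of zero volume.
\end{proof}

\section{Exponential mixing}

We now prove Theorem~\ref{th.mixing}. By Theorem~\ref{th.LH} and Lemmas~\ref{le.pert} and~\ref{le.open}, we may fix a system which satisfies (H1)--(H4) and whose quotient $T$ is not exceptional.

\subsection{The reduced return time}

We use Sinai's coboundary to remove the dependence of $r$ on $y$. The function
$$u(x,y)=\sum_{j\ge0}\big[r(f^j(x,y))-r(f^j(x,0))\big]$$
is bounded, its $j$th term being $O(\lambda^{-j})$. The function $\bar r=r-u+u\circ f$ depends only on $x$. Indeed $\bar r=\sum_{k\ge0}\vartheta_k$, where
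$$\vartheta_0(x)=r(x,0),\qquad\vartheta_k(x)=r(f^k(x,0))-r(f^{k-1}(Tx,0))\quad(k\ge1).$$
Its Birkhoff sums satisfy $|\bar r_n-r_n|\le C$. The derivatives $\vartheta_k'$ can be large along orbits on which $f$ expands area. They are nevertheless small on average.

\begin{lemma}\label{le.var}
For $k\ge1$ we have $\|\vartheta_k'\|_1\le\var\vartheta_k\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
Let $l_k(x)=\sum_{T^kz=x}|f^kV_z|$, where $|\cdot|$ is length. By injectivity,
$$l_{k+1}(x)=\sum_{T^kz=x}\Big|f^k\Big(\bigcup_{Tz'=z}fV_{z'}\Big)\Big|.$$
By (H1), the union misses a segment of fixed length in $V_z$. By (H3), $f^k$ has uniformly bounded distortion on $V_z$. Hence $l_{k+1}\le(1-c)l_k$, and $l_k\le2e^{-ck}$.

Write $f^k(z,0)=(T^kz,y_k(z))$, $f^{k-1}(Tz,0)=(T^kz,\tilde y_k(z))$ and $d_k=y_k-\tilde y_k$. Both points lie in $f^{k-1}V_{Tz}$, so for every $x$
\begin{equation}\label{eq.thin}
\sum_{T^kz=x}|d_k(z)|\le2l_{k-1}(x)\le Ce^{-ck}.
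\end{equation}
By \eqref{eq.cone}, $|\tilde y_k'|\le C(T^k)'$. So for $\chi\in\{h,r\}$, (H4) gives
$$\Big|\frac d{dz}\big[\chi(T^kz,y_k)-\chi(T^kz,\tilde y_k)\big]\Big|\le\|\chi_y\|_\infty|d_k'|+C|T^kz|^{\gamma-1}(T^k)'|d_k|.$$
By \eqref{eq.thin} and the substitution $x=T^kz$, the last term has integral at most $Ce^{-ck}\int_I|x|^{\gamma-1}dx$. For $\chi=h$ we get $\|d_{k+1}'\|_1\le\lambda^{-1}\|d_k'\|_1+Ce^{-ck}$. Since $d_1'=h_x(\cdot,0)$ is integrable, $\|d_k'\|_1\le Ce^{-ck}$. For $\chi=r$ we then get $\|\vartheta_k'\|_1\le Ce^{-ck}$.

It remains to bound the jumps. The function $\vartheta_k$ is $C^1$ on each $(k+1)$-cylinder $Z$. The endpoints of the intervals $T^kZ$ take at most $2k+3$ values: $0$ and the one-sided iterates $T^k(x_\pm)$ and $T^j(0^\pm)$, $1\le j\le k$. Let $x$ tend to each of these values from each side in \eqref{eq.thin}, and use $|\vartheta_k|\le C|d_k|$. This shows that the absolute values of the one-sided limits of $\vartheta_k$ at the ends of all cylinders add up to at most $Cke^{-ck}$.
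\end{proof}

Thus $\bar r-\vartheta_0$ has bounded variation. Define $q=\sum_{k\ge0}\vartheta_k'$, so that $q-\vartheta_0'\in L^1$. Since $|\vartheta_0'|\le C/|x|$ and $\vartheta_0\to\infty$ at $0$, the function $q$ is integrable away from $0$ but on no one-sided neighbourhood of $0$. Moreover
\begin{equation}\label{eq.q}
m\{|q|>t\}\le C/t,\qquad\|q/(T^n)'\|_1\le C\lambda^{-n}\quad(n\ge1).
\end{equation}

\begin{lemma}\label{le.diff}
For $0<\ell<1$, every $x\in I$ outside a set of measure $C\ell^c$ satisfies
$$|\bar r(x+t)-\bar r(x)-tq(x)|\le C\ell^{1+c}\quad\text{for }|t|\le\ell.$$
\end{lemma}

\begin{proof}
Fix a small $\eps>0$; we may assume that $\ell$ is small. Put $\Lambda=\ell^{-\eps}$, $k=\lfloor\frac12\log_2\Lambda\rfloor$ and $W=[x-\ell,x+\ell]$. The variation of $\sum_{j\ge k}\vartheta_j$ on $W$, integrated over $x$, is at most $C\ell e^{-ck}$ by Lemma~\ref{le.var}. Also $\|\sum_{j\ge k}\vartheta_j'\|_1\le Ce^{-ck}$. By Markov's inequality, outside a set of measure $Ce^{-ck/2}$ the terms $j\ge k$ contribute at most $\ell e^{-ck/2}$ to the left side. Note that $e^{-ck/2}$ is comparable to a positive power of $\ell$.

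By \eqref{eq.growth}, after discarding measure $C\Lambda^{-1/2}$ we may assume that $W\subset I$ and $(T^k)'(x)\le\Lambda$. Then (H2) gives
\begin{equation}\label{eq.tame}
(T^j)'(T^ix)\le C\Lambda\quad(i+j\le k),\qquad|T^ix|\ge c\Lambda^{-1/(1-\alpha)}\quad(i<k).
\end{equation}
For small $\eps$, these bounds hold throughout $W$ up to a factor $2$. Indeed, suppose inductively that $(T^i)'\le2C\Lambda$ on $W$. Then $|T^iW|\le4C\Lambda\ell$, which is much smaller than $|T^ix|$. By H\"older continuity of $1/T'$, the derivative $T'$ varies on $T^iW$ by a factor $1+O(\Lambda(\Lambda\ell)^{\theta_0})$. A product of $k$ such factors is close to $1$, which continues the induction.

Consider the curves $f^i(W\times\{0\})$ and $f^{i-1}(TW\times\{0\})$ that occur in $\vartheta_0,\dots,\vartheta_{k-1}$. By \eqref{eq.cone} they have diameter at most $C\Lambda\ell$. By (H2), (H4) and \eqref{eq.tame}, on each of them $|Dr|\le C\Lambda^A$, and $Df$ and $Dr$ vary by at most $C\Lambda^A\ell^{\theta_0}$. Here $A$ depends only on $\alpha$. Change one factor at a time in the chain rule, and bound the products of the remaining factors $Df$ by \eqref{eq.cone} and \eqref{eq.tame}. We find that $\sum_{j<k}\vartheta_j'$ varies on $W$ by at most $Ck^2\Lambda^{2A+3}\ell^{\theta_0}$. For small $\eps$ this is at most $C\ell^{\theta_0/2}$, and the mean value theorem finishes the proof.
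\end{proof}

The role of the derivative of $\bar r_n$ along an inverse branch of $T^n$ will be played by the \emph{slope}
$$S_n(z)=\sum_{j=0}^{n-1}\frac{q(T^jz)}{(T^{n-j})'(T^jz)}.$$
From the definition and \eqref{eq.q},
\begin{equation}\label{eq.S}
S_{j+n}=S_n\circ T^j+\frac{S_j}{(T^n)'\circ T^j},\qquad\sup_n\|S_n\|_1<\infty.
\end{equation}

\begin{lemma}\label{le.lin}
For $n\ge1$ and $0<\ell<1$ there is $\Omega(n,\ell)\subset I$, with complement of measure at most $Cn\ell^c$, with the following property. If $z\in\Omega(n,\ell)$ and $x=T^nz$, the inverse branch $\iota_z$ of $T^n$ taking $x$ to $z$ is defined on $[x-\ell,x+\ell]$, and for $|t|\le\ell$
$$\Big|\frac{\iota_z'(x+t)}{\iota_z'(x)}-1\Big|\le C\ell^c,\qquad|\bar r_n(\iota_z(x+t))-\bar r_n(z)-tS_n(z)|\le Cn\ell^{1+c}.$$
\end{lemma}

\begin{proof}
We may assume that $\ell$ is small. Let $\eps=\theta_0/3$, and choose $C_1$ with $1/(T^j)'\le C_1\lambda^{-j}$ for all $j$. Let $\Omega(n,\ell)$ consist of those $z$ for which each $z_j=T^jz$, $j<n$, is at distance at least $\ell^\eps$ from $\{0\}\cup\partial I$, satisfies $|q(z_j)|\le\ell^{-\eps}$, and satisfies the conclusion of Lemma~\ref{le.diff} at scale $C_1\ell$. The measure bound follows from \eqref{eq.q} and $m(T^{-j}B)\le C_0m(B)$.

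Put $\iota_j=T^j\circ\iota_z$. As long as it is defined, $|\iota_j(x+t)-z_j|\le C_1\lambda^{j-n}\ell$. So $\iota_j(x+t)$ cannot reach $\{0\}\cup\partial I$, and the branch extends to $[x-\ell,x+\ell]$. Since $1/T'(z_j)\ge c\ell^\eps$, the ratio of the values of $T'$ at $\iota_j(x+t)$ and at $z_j$ is $1+O(\lambda^{(j-n)\theta_0}\ell^{2\eps})$. Multiplying these ratios gives $\iota_j'(x+t)/\iota_j'(x)=1+O(\ell^{2\eps})$ for every $j$. This includes the first estimate, and it gives $\iota_j(x+t)-z_j=t\iota_j'(x)+O(\ell^{1+2\eps})$. Therefore
$$\bar r(\iota_j(x+t))-\bar r(z_j)=t\,q(z_j)\iota_j'(x)+O(\ell^{1+c}+\ell^{1+\eps}).$$
Summing over $j$ gives the second estimate.
\end{proof}

\subsection{Non-concentration of slopes}

We need the slopes of different preimages of a point to be spread out. Put
$$\omega(n,\delta)=\sup_a\,m\{z\in I:|S_n(z)-a(T^nz)|\le\delta\},$$
the supremum being over measurable $a:I\to\R$. We first prove a qualitative statement, and then improve it to a power bound. As in \cite{LMP05,AMV15}, degeneracy is excluded by the singularity of the return time.

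\begin{lemma}\label{le.atom}
If $\delta_n\to0$, then $\omega(2n,\delta_n)\to0$.
\end{lemma}

\begin{proof}
On the natural extension, $S_n(x_{-n})=\sum_{j=1}^nq(x_{-j})/(T^j)'(x_{-j})$ converges in $L^1$ to a limit $S$, by \eqref{eq.q}. Let $\mathbb P_x$ be the law of $S$ given $x_0=x$. We claim that $\mathbb P_x$ has no atoms for $\bar\mu$-almost every $x$. Conditioning on $x_{-1}$ gives
\begin{equation}\label{eq.self}
\mathbb P_x=\sum_{Tz=x}\frac{\rho(z)}{T'(z)\rho(x)}\,(A_z)_*\mathbb P_z,\qquad A_z(t)=\frac{t+q(z)}{T'(z)}.
\end{equation}
Let $\mathfrak m(x)$ be the largest mass of a point for $\mathbb P_x$. Then $\rho\mathfrak m\le\cL(\rho\mathfrak m)$. Integration shows that equality holds, so $\mathfrak m$ is constant $\bar\mu$-almost everywhere by Lemma~\ref{le.acip}.

Suppose that $\mathfrak m>0$, and let $\mathcal A(x)$ be the set of atoms of mass $\mathfrak m$. It has at most $1/\mathfrak m$ elements. By \eqref{eq.self}, $\mathcal A(Tz)\subset A_z\mathcal A(z)$ for $\bar\mu$-almost every $z$. The two cardinalities have the same integral, so the sets are equal. Thus $w=\max\mathcal A$ satisfies $T'\cdot w\circ T=w+q$ almost everywhere on $\cU$. Also $\mathfrak m|w(x)|\le\int|t|\,d\mathbb P_x(t)$, so $w\in L^1(\bar\mu)$. Hence $w$ is locally Lebesgue integrable on $\cU$.

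By Lemma~\ref{le.hit} there is a least $k\ge1$ with, say, $T^k(0^+)\in\cU$. Since $0\in\cU$, the points $T^j(0^+)$ with $0<j<k$ are nonzero. For small $\eps$ the interval $(0,\eps)$ and its first $k$ iterates lie in $\cU$. Almost everywhere on $(0,\eps)$ we therefore have
$$q=(T^k)'\,w\circ T^k-w-\sum_{0<j<k}(T^j)'\,q\circ T^j.$$
By change of variables, every term on the right is integrable on $(0,\eps)$ for small $\eps$. But $q$ is not. This contradiction proves the claim.

By \eqref{eq.S}, $\|S_{2n}-S_n\circ T^n\|_1\to0$. Fix $\delta>0$. Using \eqref{eq.dom}, we get, uniformly in $a$,
\begin{align*}
m\{|S_{2n}-a\circ T^{2n}|\le\delta_n\}&\le C\bar\mu\{|S_n-a\circ T^n|\le\delta\}+o(1)\\
&\le C\int\sup_{t\in\R}\mathbb P_x([t-2\delta,t+2\delta])\,d\bar\mu(x)+o(1).
\end{align*}
By the claim and dominated convergence, the last integral tends to zero with $\delta$.
\end{proof}

\begin{proposition}\label{pr.spread}
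For all $n\ge1$ and $0<\delta<1$ we have $\omega(n,\delta)\le C(\delta^c+e^{-cn})$.
\end{proposition}

\begin{proof}
\emph{Step 1: step functions.} Given $d\ge1$, put $\ell=2^{-d}$. Cut the $d$-cylinders into at most $C4^d$ intervals whose images under $T^d$ have length at most $\ell$. If $z,z'\in\Omega(d,\ell)$ lie in the same piece, the two affine approximations of Lemma~\ref{le.lin} hold on a common interval of length $\ell$. Hence $|S_d(z)-S_d(z')|\le Cd\ell^c$. On each piece let $\hat S_d$ be constant, equal to the value of $S_d$ at a point of $\Omega(d,\ell)$ if there is one. By this estimate and \eqref{eq.S}, there is $\tau\in(0,1)$ such that
\begin{equation}\label{eq.step}
m\{|S_d-\hat S_d|>\tau^d\}\le C\tau^d,\qquad m(B_d)\le C\tau^d,
\end{equation}
where $B_d=\{|\hat S_{d+1}-\hat S_d\circ T|>\tau^d\}$. The set $B_d$ is a union of at most $C4^d$ intervals. So by \eqref{eq.LY} there is an integer $A\ge2$ with
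\begin{equation}\label{eq.Bd}
\|\cL^{Ad}1_{B_d}\|_\infty\le C\tau^d\qquad(d\ge1).
\end{equation}

For even $L$ put $\delta_L=2\tau^L+\sum_{d\ge L}\tau^d$ and
$$\cQ_L=\sup_{t\in\R}\cL^L1_{\{|\hat S_L-t|\le\delta_L\}}.$$
This is a maximum of finitely many functions, so $\cQ_L\in\cB$. Choosing a maximising $t$ at each point gives $\|\cQ_L\|_1\le\omega(L,\delta_L+\tau^L)+C\tau^L$, which tends to zero by Lemma~\ref{le.atom}. By \eqref{eq.LY}, we can make $\|\cL^P\cQ_L\|_\infty$ as small as we wish by choosing first $L$ and then an integer $P\ge2AL$ large.

\emph{Step 2: unlikely events.} Given a set $B$ and integers $t\ge0$, $l\ge1$, we assign to the event $T^tz\in B$ the \emph{window} $[t,t+l]$ and the \emph{weight} $C_0\|\cL^l1_B\|_\infty$. Events with disjoint windows occur together on a set of measure at most $|I|$ times the product of their weights. Indeed, for events $T^{t_i}z\in B^i$ with $t_1<\dots<t_k$, this measure equals
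$$\int\cL^{l_k}\Big(1_{B^k}\cL^{t_k-t_{k-1}}\big(1_{B^{k-1}}\cdots\cL^{t_2-t_1}(1_{B^1}\cL^{t_1}1)\big)\Big)\,dm,$$
and we bound supremum norms from the inside out.

Fix a measurable $a$. For $1\le j<n$ put $a_j=(T^{n-j})'\cdot(a\circ T^{n-j}-S_{n-j})$. By \eqref{eq.S},
\begin{equation}\label{eq.aj}
S_j-a_j\circ T^j=(T^{n-j})'\circ T^j\cdot(S_n-a\circ T^n).
\end{equation}
To each time $j\in[L,n)$ we attach the following events:
\begin{itemize}
\item $T^{j-L}z\in\{|\hat S_L-a_j\circ T^L|\le\delta_L\}$, with $l=L+P$, said to have \emph{order} $1$;
\item for $L\le d<j$, the event $T^{j-d-1}z\in B_d$, with $l=Ad$, said to have order $\lfloor d/L\rfloor$.
\end{itemize}
The window of an event of order $k$ lies in $[j-kP,j+kP]$. The first event has weight at most $C_0\|\cL^P\cQ_L\|_\infty$, and the others are controlled by \eqref{eq.Bd}. Put $\eps=4^{-14}$. We fix $L$ and $P$, independently of $a$, $n$ and $\delta$, so that for all $j$ and $k$ the events of order $k$ attached to $j$ have total weight at most $\eps^k$.

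\emph{Step 3: a covering argument.} Let $N=\lfloor\min\{n,\log_2(1/\delta)\}/(2P)\rfloor$. We may assume $N\ge1$. Put $j_i=n-iP$ for $1\le i\le N$. Discard the points $z$ such that, for some $i$,
$$(T^{iP})'(T^{j_i}z)>\tau^L/\delta\quad\text{or}\quad|S_{j_i}(z)-\hat S_{j_i}(z)|>\tau^{j_i}.$$
By \eqref{eq.growth} and \eqref{eq.step}, they have measure at most $C2^{NP}\delta+C\tau^{n/2}\le C\delta^{1/2}+C\tau^{n/2}$.

Let $z$ be a remaining point with $|S_n(z)-a(T^nz)|\le\delta$, and let $j=j_i$. By \eqref{eq.aj}, $|\hat S_j(z)-a_j(T^jz)|\le2\tau^L$. On the other hand,
$$\hat S_j(z)-\hat S_L(T^{j-L}z)=\sum_{d=L}^{j-1}(\hat S_{d+1}-\hat S_d\circ T)(T^{j-d-1}z).$$
So if no event of the second kind attached to $j$ occurs, the first event does. For each $i$ choose an event attached to $j_i$ that occurs, and let $k_i$ be its order. By the Vitali covering lemma, the intervals $[i-k_i,i+k_i]$ have a disjoint subfamily whose triples cover $\{1,\dots,N\}$. A triple contains at most $7k_i$ integers. The selected events thus have disjoint windows and total order at least $N/7$.

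Summing over all possible selections, the measure of the set of these $z$ is at most
$$|I|\,\eps^{N/14}\Big(1+\sum_{k\ge1}\eps^{k/2}\Big)^N\le|I|\,2^{-N}.$$
The definition of $N$ gives the result.
\end{proof}

\subsection{Twisted transfer operators}

For $s=a+ib$ let $\cL_sw=\cL(e^{-s\bar r}w)$, and write $\jb=1+|b|$. Twisted operators on Keller's spaces were used for Lorenz semiflows by Butterley \cite{B14}.

\begin{lemma}\label{le.twist}
There is $a_0>0$ such that $s\mapsto\cL_s$ is a holomorphic family of bounded operators on $\cB$ near the strip $|a|\le a_0$. In that strip $\|\cL_s^n\|\le C\jb e^{Cn}$. Moreover,
\begin{equation}\label{eq.LYb}
\|\cL_{ib}^nw\|\le Ce^{-cn}\|w\|+C\jb\|w\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$ and let $v=1_Ie^{-ib\bar r_N}$. The function $\bar r1_{\{|x|\ge\eps\}}$ has variation at most $C\log(2/\eps)$. So, outside $C_N$ intervals of length $C\eps$, the function $v$ agrees with one of variation at most $C_N\jb\log(2/\eps)$. Hence $\int\osc(v,\eps,x)^2dx\le C_N\jb\eps^{1/2}$. For almost every $x$,
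$$\osc(vw,\eps,x)\le2\osc(w,\eps,x)+|w(x)|\osc(v,\eps,x).$$
Use the Cauchy--Schwarz inequality, $\theta\le1/4$ and $\|w\|_2^2\le\|w\|\,\|w\|_1$. We obtain
\begin{equation}\label{eq.mult}
\|e^{-ib\bar r_N}w\|\le2\|w\|+C_N\jb^{1/2}\|w\|_2\le3\|w\|+C_N'\jb\|w\|_1.
\end{equation}
For a large fixed $N$, this and \eqref{eq.LY} give $\|\cL_{ib}^Nw\|\le\frac12\|w\|+C\jb\|w\|_1$. Since $\cL_{ib}$ does not increase the $L^1$ norm, \eqref{eq.LYb} follows by iteration.

Next let $W$ be a component of $I\cap\{2^{-j-1}<|x|\le2^{-j}\}$, and let $\iota:TW\to W$ be the inverse branch. Its derivative $(1/T')\circ\iota$ is comparable to $\eps_j=2^{-j(1-\alpha)}$. So $|\cL(1_Ww)|\le C\eps_j\|w\|_\infty$. When $(x-\eps,x+\eps)\subset TW$,
$$\osc(\cL(1_Ww),\eps,x)\le C\iota'(x)\osc(w,C\eps_j\eps,\iota x)+C(\eps_j\eps)^{\theta_0}\|w\|_\infty.$$
The other points with nonzero oscillation have measure at most $4\eps$. Integrating, we get $\|\cL(1_Ww)\|\le C\eps_j^\theta\|w\|$.

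On $W$ we have $|\bar r|\le C(j+1)$ and $\var\bar r\le C$. So $s\mapsto1_We^{-s\bar r}\in\cB$ is entire, with norm at most $C\jb e^{C|a|j}$ for $|a|\le1$. For small $|a|$ the series $\cL_sw=\sum_W\cL(1_We^{-s\bar r}w)$ therefore converges locally uniformly in operator norm. This proves holomorphy.

Finally, $\cL_sw=\cL_a(e^{-ib\bar r}w)$ and $\|\cL_sw\|_\infty\le\|\cL_a1\|_\infty\|w\|_\infty$. By \eqref{eq.mult}, $\cL_s$ is bounded uniformly in $s$ for the norm $\|w\|+\jb\|w\|_\infty$. This gives the bound on $\|\cL_s^n\|$.
\end{proof}

The next lemma is our version of Dolgopyat's estimate \cite{D98}. Obtaining cancellation from pairs of preimages with different slopes is the idea of Tsujii \cite{Ts08}; see also \cite{BE17}. We cannot integrate by parts, so we average over short translations instead.

\begin{lemma}\label{le.dolg}
For $|b|\ge2$, $n\ge1$ and $w\in\cB$,
$$\|\cL_{ib}^nw\|_1\le Cn|b|^{-c}\|w\|_\infty+Ce^{-cn}\|w\|.$$
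\end{lemma}

\begin{proof}
Write the exponent $c$ of Lemma~\ref{le.lin} as $4\eps$. Define $\ell$ by $|b|\ell^{1+2\eps}=1$, and put $\Omega=\Omega(n,\ell)$ and $\delta=\ell^\eps$. We start from
$$\|\cL_{ib}^nw\|_1=\int_\R\frac1\ell\int_0^\ell|\cL_{ib}^nw(x+t)|\,dt\,dx.$$
In this proof, sums over $z$ and $z'$ run over $\Omega\cap T^{-n}(x)$.

In the sum defining $\cL_{ib}^nw(x+t)$, keep only the preimages $\iota_z(x+t)$. For each $t$, the weights of the omitted terms have integral
$$\int_\R\Big(\cL^n1(x+t)-\sum_z\iota_z'(x+t)\Big)dx\le|I|-(1-C\ell^{4\eps})m(\Omega)\le Cn\ell^{4\eps}.$$
Replace each retained term by $c_ze^{-ibtS_n(z)}$, where $c_z=e^{-ib\bar r_n(z)}w(z)\iota_z'(x)$. By Lemma~\ref{le.lin}, for almost every $(x,t)$ the error in that term is at most
$$C\iota_z'(x)\Big(\osc(w,C\lambda^{-n},z)+\big(\ell^{4\eps}+n|b|\ell^{1+4\eps}\big)\|w\|_\infty\Big).$$
After integration, the two modifications cost at most $Cn\ell^{2\eps}\|w\|_\infty+C\lambda^{-n\theta}\|w\|$.

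Let $\cQ(x)$ be the maximum over $z'$ of the sum of $\iota_z'(x)$ over those $z$ with $|S_n(z)-S_n(z')|\le\delta$, and let $\cQ(x)=0$ if there is no $z'$. Then $\int\cQ\,dm\le\omega(n,\delta)$. Expanding the square and using $\cL^n1\le C_0$ and $|b|\ell\delta=\ell^{-\eps}$, we find
\begin{align*}
\frac1\ell\int_0^\ell\Big|\sum_zc_ze^{-ibtS_n(z)}\Big|^2dt&\le\sum_{z,z'}|c_zc_{z'}|\min\Big\{1,\frac2{|b|\ell\,|S_n(z)-S_n(z')|}\Big\}\\
&\le C\|w\|_\infty^2\big(\cQ(x)+\ell^\eps\big).
\end{align*}
By the Cauchy--Schwarz inequality on $I\times[0,\ell]$, the modified sum contributes at most $C\|w\|_\infty(\omega(n,\delta)+\ell^\eps)^{1/2}$. Proposition~\ref{pr.spread} completes the proof.
\end{proof}

\begin{proposition}\label{pr.res}
There is $a_1\in(0,a_0)$ such that $(1-\cL_s)^{-1}$, as an operator on $\cB$, is holomorphic near the strip $|\re s|\le a_1$, except for a simple pole at $0$ with residue $w\mapsto\bar R^{-1}\rho\int w\,dm$. In that strip, $\|(1-\cL_s)^{-1}\|\le C\jb^3$ for $|s|\ge a_1$.
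\end{proposition}

\begin{proof}
\emph{Large $|b|$.} Put $\|w\|_b=\|w\|_1+b^{-2}\|w\|$. By \eqref{eq.LYb}, all powers of $\cL_{ib}$ are bounded in this norm, uniformly in $|b|\ge2$. Let $n=\lceil A\log|b|\rceil$, with $A$ so large that the factors $e^{-cn}$ in \eqref{eq.LY}, \eqref{eq.LYb} and Lemma~\ref{le.dolg} are at most $b^{-2}$. Let $\|w\|_b\le1$, $w_1=\cL_{ib}^nw$ and $w_2=\cL_{ib}^nw_1$. Then
$$\|w_1\|+\|w_2\|\le C|b|,\qquad\|w_1\|_\infty\le\big\|\cL^n|w|\big\|_\infty\le C.$$
Lemma~\ref{le.dolg} applied to $w_1$ gives $\|w_2\|_b\le Cn|b|^{-c}+C/|b|$. Hence $\|\cL_{ib}^{2n}\|_b\le|b|^{-c}$ for large $|b|$, with a smaller $c\le1$. Iterating and returning to the original norm,
\begin{equation}\label{eq.axis}
\|\cL_{ib}^k\|\le C|b|^3e^{-ck}\qquad(k\ge0).
\end{equation}

The function $s\mapsto\log\|\cL_s^k\|$ is subharmonic. Consider it on either half of the disc $|s-ib|\le a_0$ cut along the imaginary axis. On the diameter we have \eqref{eq.axis}, and on the arc we have the bound of Lemma~\ref{le.twist}. The harmonic measure of the diameter seen from $a+ib$ tends to $1$ as $a\to0$, independently of $b$. So for some $a_1>0$ we have $\|\cL_{a+ib}^k\|\le C|b|^3e^{-ck/2}$ whenever $|a|\le a_1$ and $|b|$ is large. Summing over $k$ bounds the resolvent.

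\emph{Other $b\ne0$.} An inequality of the form \eqref{eq.LYb}, on a space whose unit ball is compact in $L^1$, implies that the essential spectral radius is less than one \cite{H93}. So $1-\cL_{ib}$ is invertible unless $\cL_{ib}w=w$ for some $w\ne0$. In that case $\cL|w|=|w|$, and we may write $w=\rho v$ with $|v|=1$. Equality in the triangle inequality gives $v\circ T=e^{-ib\bar r}v$ $\bar\mu$-almost everywhere. Then $\rho v^j\in L^1$ is fixed by $\cL_{ijb}$ for all $j\ge1$. But for large $j$, by \eqref{eq.axis} and density, the powers of $\cL_{ijb}$ tend to zero strongly on $L^1$. This is a contradiction.

\emph{Near $0$.} The eigenvalue $1$ of $\cL$ is isolated and simple, with projection $w\mapsto\rho\int w\,dm$. It continues to a holomorphic simple eigenvalue of $\cL_s$, whose derivative at $0$ is $-\int\bar r\,d\bar\mu=-\bar R$. This gives the pole and its residue. Since invertibility is an open condition, compactness allows us to finish by decreasing $a_1$.
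\end{proof}

\subsection{Decay of correlations}

It remains to pass from the resolvent to the semiflow. We approximate the observables in $L^1$, which also takes care of the jumps of $Y$.

\begin{proof}[Proof of Theorem~\ref{th.mixing}]
Let $\|\phi\|_{C^\eta},\|\psi\|_{C^\eta}\le1$; constants may now depend on $\eta$. On $Q\times\R$, with the measure $\mu\times m$, define
$$\Phi(p,t)=\phi\big(\pi(p,t+u(p))\big)\quad\text{if }0\le t+u(p)<r(p),$$
and $\Phi(p,t)=0$ otherwise. Define $\Psi$ from $\psi$ in the same way. Then $\iint\Phi=\bar R\int\phi\,d\nu$, and likewise for $\Psi$. By \eqref{eq.susp} and $r_n=\bar r_n+u-u\circ f^n$,
$$\bar R\int\phi\cdot\psi\circ Y_t\,d\nu=\mathcal C_t(\Phi,\Psi):=\sum_{n\ge0}\iint\Phi(p,t')\,\Psi\big(f^np,t'+t-\bar r_n(p)\big)\,dt'\,d\mu(p).$$
For any two functions supported in $\{-C\le t'\le r(p)+C\}$ we have
\begin{equation}\label{eq.bilin}
|\mathcal C_t(\Phi',\Psi')|\le C\min\{\|\Phi'\|_1\|\Psi'\|_\infty,\ \|\Phi'\|_\infty\|\Psi'\|_1\}.
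\end{equation}
Indeed, since $\inf r>0$, only boundedly many $n$ contribute once the argument of $\Phi'$ is fixed. Since $f$ is invertible and preserves $\mu$, the same reasoning applies with the argument of $\Psi'$ as the variable of integration.

\emph{Approximation.} Let $k\ge1$. The sets $P=f^k(Z\times[-1,1])$, with $Z$ a $3k$-cylinder, form a partition modulo $\mu$ with at most $8^k$ elements, and $\mu(P)=\bar\mu(Z)$. By (H2), (H3) and \eqref{eq.cone}, for $0\le j\le k$ the sets $f^jP$ and $f^j(T^kZ\times\{0\})$ have diameter at most $C\lambda^{-k}$.

Put $\delta=\lambda^{-\eps k}$ with $\eps\le1/3$ small. Call $P$ \emph{good} if $T^{k+j}Z$ misses $(-\delta,\delta)$ for $0\le j\le k$. The other elements have total measure at most $Ck\delta$. On a good $P$, by (H4), $r\le C\log(2/\delta)$, and both $r$ and $u$ vary by at most $Ck\lambda^{-k}/\delta\le C\delta$. Gronwall's inequality gives
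$$|\pi(p,t)-\pi(p',t')|\le Ce^{Ct}|p-p'|+C|t-t'|.$$
For small $\eps$, the first term is at most $C\delta$ when $p,p'$ lie in a good $P$. For such points and $|t-t'|\le\delta$ we thus have $|\Phi(p,t)-\Phi(p',t')|\le C\delta^\eta$, unless $t+u(p)$ is within $C\delta$ of $0$ or of $r(p)$.

Choose a point $p_P$ in each good $P$, and let $\phi_P$ be the convolution of $\Phi(p_P,\cdot)$ with a standard mollifier supported in $[-\delta,\delta]$. Put $\Phi_k(p,t)=\sum_P1_P(p)\phi_P(t)$, the sum being over good $P$. Define $\psi_P$ and $\Psi_k$ likewise. These functions are bounded by $1$ and satisfy the support condition for \eqref{eq.bilin}. Since $r\in L^2(\mu)$,
\begin{equation}\label{eq.approx}
\|\Phi-\Phi_k\|_1+\|\Psi-\Psi_k\|_1\le C\delta^\eta+C(k\delta)^{1/2}\le Ce^{-ck}.
\end{equation}

\emph{The terms $n<k$ of $\mathcal C_t(\Phi_k,\Psi_k)$.} Their integrands vanish unless $\bar r_k\ge t-C$ and $|t'|\le Ck$. By Lemma~\ref{le.twist}, $\int e^{a_1\bar r_k}d\bar\mu=\int\cL_{-a_1}^k\rho\,dm\le Ce^{Ck}$. So these terms contribute $O(e^{Ck-a_1t})$.

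\emph{The terms $n\ge k$.} Let $P,P'$ be good, with cylinders $Z,Z'$. This pair contributes
$$\Theta(t)=\sum_{n\ge k}\int_{P\cap f^{-n}P'}\chi(t-\bar r_n)\,d\mu,\qquad\chi(t)=\int\phi_P(t')\psi_{P'}(t'+t)\,dt'.$$
Write $\hat\chi(s)=\int_\R e^{-st}\chi(t)\,dt$. The function $\chi$ is supported in $[-Ck,Ck]$, and its derivatives up to order six are $O(e^{Ck})$. So $|\hat\chi(s)|\le Ce^{Ck}\jb^{-6}$ for $|\re s|\le a_1$. Pulling back by $f^k$ gives, for $n\ge k$,
\begin{align*}
\int_{P\cap f^{-n}P'}e^{-s\bar r_n}d\mu&=\int1_Z\cdot1_{Z'}\circ T^n\cdot e^{-s\bar r_n\circ T^k}\rho\,dm\\
&=\int\cL_s^k\big(1_{Z'}\cL_s^{n-k}\cL^k(1_Z\rho)\big)\,dm.
\end{align*}
For $\re s=a_1$ the series $\sum_n\cL_s^n$ converges on $L^1$, because $\bar r_n\ge n\inf r-C$. On that line, therefore,
$$\hat\Theta(s)=\hat\chi(s)\int\cL_s^k\big(1_{Z'}(1-\cL_s)^{-1}\cL^k(1_Z\rho)\big)\,dm.$$
By Lemma~\ref{le.twist} and Proposition~\ref{pr.res}, the right side is meromorphic in $|\re s|\le a_1$, and is $O(e^{Ck}\jb^{-2})$ there for $|s|\ge a_1$. Its only possible pole is at $0$, with residue $\hat\chi(0)\mu(P)\mu(P')/\bar R$. We invert the Laplace transform and move the contour to $\re s=-a_1$. This gives
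$$\Theta(t)=\frac{\mu(P)\mu(P')}{\bar R}\int\phi_P\,dm\int\psi_{P'}\,dm+O(e^{Ck-a_1t}).$$

Sum over the at most $64^k$ pairs, and use \eqref{eq.bilin} and \eqref{eq.approx}. We obtain
$$\Big|\int\phi\cdot\psi\circ Y_t\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\Big|\le Ce^{-ck}+Ce^{Ck-a_1t}$$
for all $k\ge1$ and $t\ge0$. Taking $k=1+\lfloor a_1t/(2C)\rfloor$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS77} V. S. Afraimovich, V. V. Bykov and L. P. Shilnikov, \emph{The origin and structure of the Lorenz attractor}, Dokl. Akad. Nauk SSSR 234 (1977), 336--339.

\bibitem{ABS82} V. S. Afraimovich, V. V. Bykov and L. P. Shilnikov, \emph{On attracting structurally unstable limit sets of Lorenz attractor type}, Trudy Moskov. Mat. Obshch. 44 (1982), 150--212.

\bibitem{AB25} J. F. Alves and W. Bahsoun, \emph{Impulsive Lorenz semiflows: physical measures, statistical stability and entropy stability}, J. Differential Equations 447 (2025), Paper No. 113646. Section numbers refer to arXiv:2403.10909.

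\bibitem{A21} V. Ara\'ujo, \emph{Denseness of robust exponential mixing for singular-hyperbolic attracting sets}, arXiv:2112.01436.

\bibitem{AM16} V. Ara\'ujo and I. Melbourne, \emph{Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor}, Ann. Henri Poincar\'e 17 (2016), 2975--3004.

\bibitem{AM17} V. Ara\'ujo and I. Melbourne, \emph{Existence and smoothness of the stable foliation for sectional hyperbolic attractors}, Bull. Lond. Math. Soc. 49 (2017), 351--367.

\bibitem{AM19} V. Ara\'ujo and I. Melbourne, \emph{Mixing properties and statistical limit theorems for singular hyperbolic flows without a smooth stable foliation}, Adv. Math. 349 (2019), 212--245.

\bibitem{AMV15} V. Ara\'ujo, I. Melbourne and P. Varandas, \emph{Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps}, Comm. Math. Phys. 340 (2015), 901--938.

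\bibitem{APPV09} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals and M. Viana, \emph{Singular-hyperbolic attractors are chaotic}, Trans. Amer. Math. Soc. 361 (2009), 2431--2485.

\bibitem{AT20} V. Ara\'ujo and E. Trindade, \emph{Robust exponential mixing and convergence to equilibrium for singular-hyperbolic attracting sets}, arXiv:2012.13183.

\bibitem{AV12} V. Ara\'ujo and P. Varandas, \emph{Robust exponential decay of correlations for singular-flows}, Comm. Math. Phys. 311 (2012), 215--246.

\bibitem{B14} O. Butterley, \emph{Area expanding $C^{1+\alpha}$ suspension semiflows}, Comm. Math. Phys. 325 (2014), 803--820.

\bibitem{BE17} O. Butterley and P. Eslami, \emph{Exponential mixing for skew products with discontinuities}, Trans. Amer. Math. Soc. 369 (2017), 783--803.

\bibitem{D98} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.

\bibitem{GW79} J. Guckenheimer and R. F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. IH\'ES 50 (1979), 59--72.

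\bibitem{H93} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993), 627--634.

\bibitem{K85} G. Keller, \emph{Generalized bounded variation and applications to piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete 69 (1985), 461--478.

\bibitem{LY78} T.-Y. Li and J. A. Yorke, \emph{Ergodic transformations from an interval into itself}, Trans. Amer. Math. Soc. 235 (1978), 183--192.

\bibitem{L63} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmospheric Sci. 20 (1963), 130--141.

\bibitem{LMP05} S. Luzzatto, I. Melbourne and F. Paccaut, \emph{The Lorenz attractor is mixing}, Comm. Math. Phys. 260 (2005), 393--401.

\bibitem{SS94} M. V. Shashkov and L. P. Shilnikov, \emph{On the existence of a smooth invariant foliation in Lorenz-type mappings}, Differential Equations 30 (1994), 536--544.

\bibitem{SV15} D. Smania and J. Vidarte, \emph{Existence of $C^k$-invariant foliations for Lorenz type maps}, arXiv:1501.05692.

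\bibitem{Ts08} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems 28 (2008), 291--317.

\bibitem{TZ23} M. Tsujii and Z. Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. 197 (2023), 65--158.

\bibitem{T99} W. Tucker, \emph{The Lorenz attractor exists}, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 1197--1202.

\bibitem{W79} R. F. Williams, \emph{The structure of Lorenz attractors}, Publ. Math. IH\'ES 50 (1979), 73--99.

\end{thebibliography}

\end{document}
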